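\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mt}{Theorem \ref{T:main}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ttE}{\mathtt{E}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Smooth horizontal Schubert varieties]{A short proof of the
classification of smooth horizontal Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Robles proved that a smooth horizontal Schubert variety in $G/P$ is a
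product of cominuscule varieties attached to Dynkin subdiagrams. We give a
short, elementary proof that treats every $G$ and $P$ at once. The argument
also shows that the stabilizer of any horizontal Schubert variety is transitive
on its smooth locus.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof of the Kerr--Robles
classification \cite{KR} of smooth horizontal Schubert varieties. Let $G$ be a
connected complex semisimple group with Dynkin diagram $\sD$, and let $P$ be a
parabolic subgroup. The tangent bundle of $G/P$ contains a canonical
$G$--invariant subbundle $T^1$ (\S\ref{S:T1}), and a subvariety is
\emph{horizontal} if its tangent spaces at smooth points lie in $T^1$. When
$T^1$ is the whole tangent bundle, $G/P$ is called \emph{cominuscule}.

Each subdiagram $\sD'\subset\sD$ determines a semisimple subgroup $G'\subset G$.
The $G'$--orbit $X(\sD')$ of the base point is a homogeneously embedded rational
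homogeneous variety, and it is a smooth Schubert variety. In two well-known
situations there are no others. The first is due to Lakshmibai--Weyman,
Brion--Polo and Hong.

\begin{theorem}[\cite{LW,BP,Hong}]\label{T:comin}
If $G/P$ is cominuscule, then every smooth Schubert variety in $G/P$ is a
translate of some $X(\sD')$.
\end{theorem}

\noindent The second is due to Hong and Mok, who use varieties of minimal
rational tangents.

\begin{theorem}[{\cite[Proposition 3.7]{HM}}]\label{T:HM}
The same conclusion holds if $G$ is simple and $P$ is the maximal parabolic
attached to a long simple root.
\end{theorem}

\noindent For arbitrary $P$ the conclusion fails (Example \ref{eg:P3}). Kerr and
Robles showed that horizontality restores it.

\begin{theorem}[{\cite[Theorem 1.3]{KR}}]\label{T:main}
Let $P\subset G$ be any parabolic subgroup, and let $X\subset G/P$ be a smooth
horizontal Schubert variety. Then, up to translation by $G$,
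\[
  X \ = \ X(\sD') \ \simeq \ X(\sD_1)\times\cdots\times X(\sD_s)
\]
for a subdiagram $\sD'\subset\sD$ with connected components
$\sD_1,\dots,\sD_s$, and every factor $X(\sD_j)$ is cominuscule.
\end{theorem}

The proof in \cite{KR} reduces to a maximal parabolic by means of Robles's
description \cite{Rob} of the horizontal Schubert varieties. It then applies
Theorem \ref{T:HM} to the long roots, and treats five short root cases one at a
time with the help of \cite{BP} and \cite{Rob}. Further classification results
for maximal parabolics, which cover the short roots and depend on the type of
$G$, are given by Richmond--Slofstra \cite{RS} and Hong--Kwon \cite{HK}.

The proof below uses none of these results; in particular, it reproves Theorem
\ref{T:comin}. It needs only the textbook structure of parabolic subgroups and
the formula for the differential of the exponential map. In exponential
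coordinates at the Borel--fixed point, horizontality forces $X$ to be a cone. A
smooth cone is a linear space, and a horizontal linear space is an abelian Lie
algebra. The corresponding group stabilizes $X$. So the orbit of the
Borel--fixed point under the stabilizer of $X$ is dense in $X$. This orbit is
also closed, and therefore it is all of $X$.

Several ingredients have precedents. For cominuscule $G/P$ the cone property is
automatic and well known; it is used to compute multiplicities in \cite{Bal,GK}.
That tangent spaces of horizontal manifolds are abelian is classical in Hodge
theory \cite{CKT,Rob}. A translate of the open cell of a horizontal Schubert
variety is an orbit of an abelian unipotent group \cite{Rob}, and Fu and Hwang
\cite{FH} relate scalar $\bC^*$--actions at general points to actions of vector
groups. Brion and Polo \cite{BP} study smoothness through the orbits of the
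stabilizer, and the passage from a transitive stabilizer to a subdiagram appears
in \cite[\S3.4.1]{KR}. The observation added here is that, in any $G/P$,
horizontality gives the cone property at every torus--fixed point, and hence an
abelian group at every smooth one (Proposition \ref{P:key}).

As an application, \S\ref{S:locus} extends the Brion--Polo description of the
smooth locus of a cominuscule Schubert variety to all horizontal Schubert
varieties.

\section{Horizontal Schubert varieties}

This section fixes notation. The standard facts on Borel and parabolic subgroups
used in the paper can be found in \cite[\S\S11, 14]{Bor}. Subvarieties are
closed and irreducible, and the topology is the Zariski topology.

\subsection{Flag manifolds}

Choose a maximal torus and a Borel subgroup $H\subset B\subset P$, and write
$o=P/P$ for the base point. Lie algebras are denoted by the corresponding gothic
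letters, and $\fg^\alpha$ is the root space of a root $\alpha$. We identify the
nodes of $\sD$ with the simple roots, and call a node $\alpha$ \emph{marked} if
$\fg^{-\alpha}\not\subset\fp$.

The \emph{grading element} $\ttE\in\fh$ is defined by $\alpha(\ttE)=1$ for the
marked simple roots and $\alpha(\ttE)=0$ for the unmarked ones. For
$k\in\mathbb Z$, let $\fg^k$ be the $k$--eigenspace of $\ad\ttE$. Then
\[
  [\fg^k,\fg^\ell]\subset\fg^{k+\ell}\,,\qquad
  \fp=\fg^{\ge0}\,,\qquad
  \fg=\fg^-\oplus\fp\,,\quad\text{where }\ \fg^-=\fg^{\le-1}\,.
\]
The map
\[
  \phi:\fg^-\to G/P\,,\qquad \phi(\xi)=\exp(\xi)\cdot o\,,
\]
is an isomorphism of varieties onto an open neighborhood of $o$, the
\emph{opposite big cell}. We write $\xi=\sum_{k\ge1}\xi_k$ with
$\xi_k\in\fg^{-k}$. Since $H$ fixes $o$, we have
$h\cdot\phi(\xi)=\phi(\mathrm{Ad}_h\,\xi)$ for $h\in H$. In particular,
$\exp(-z\ttE)\in H$ acts in this chart by the dilation
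\begin{equation}\label{E:dil}
  \delta_t(\xi) \ = \ \sum_{k\ge1}t^k\,\xi_k\,,\qquad t=e^z\in\bC^*.
\end{equation}

\subsection{Schubert varieties}\label{S:schub}

The group $B$ has finitely many orbits in $G/P$, and each contains a point
$n\cdot o$ with $n$ in the normalizer of $H$. The orbit closures are the
\emph{$B$--Schubert varieties}; equivalently, these are the $B$--stable
subvarieties. Each of them contains $o$, by Borel's fixed point theorem, because
$o$ is the only $B$--fixed point of $G/P$. A \emph{Schubert variety} is a
$G$--translate of a $B$--Schubert variety.

\subsection{The horizontal subbundle}\label{S:T1}

The bundle $T^1$ is the $G$--invariant subbundle of $T(G/P)$ whose fibre at $o$
is $\fg^{\ge-1}/\fp\subset\fg/\fp$. Thus $G/P$ is cominuscule exactly when
$\fg^-=\fg^{-1}$. For $G$ simple and $P\ne G$, this says that there is a single
marked node and that its coefficient in the highest root is $1$.

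We need to see $T^1$ in the chart $\phi$. Let $\xi,\eta\in\fg^-$. By the formula
for the differential of the exponential map
\cite[Chapter II, Theorem 1.7]{Hel},
\[
  \frac{d}{dt}\Big|_{t=0}\exp(-\xi)\exp(\xi+t\eta)
  \ = \ \sum_{i\ge0}\frac{(-\ad\xi)^i}{(i+1)!}\,\eta\,.
\]
The sum is finite and lies in $\fg^-$. Its class in $\fg/\fp$ is the translate of
$d\phi_\xi(\eta)$ by $\exp(-\xi)$. Hence \emph{the vector $d\phi_\xi(\eta)$ lies
in $T^1$ if and only if}
\begin{equation}\label{E:hor}
  \eta-\tfrac12[\xi,\eta]+\tfrac16[\xi,[\xi,\eta]]-\cdots\ \in\ \fg^{-1}\,.
\end{equation}

\section{Smooth horizontal Schubert varieties}

A \emph{subdiagram} $\sD'\subset\sD$ is a set of nodes together with the edges
between them; it may be disconnected or empty. Let $G'\subset G$ be the connected
semisimple subgroup whose Lie algebra $\fg'$ is generated by the
$\fg^{\pm\alpha}$ with $\alpha\in\sD'$. Then $G'\cap P$ is the parabolic subgroup
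of $G'$ given by the marked nodes that lie in $\sD'$, and we set
\[
  X(\sD') \ = \ G'\cdot o \ \simeq \ G'/(G'\cap P)\,.
\]

\begin{lemma}\label{L:orbit}
The varieties $X(\sD')$ are exactly the orbits $Q\cdot o$ of the closed subgroups
$Q\supset B$. They are closed in $G/P$, and are smooth $B$--Schubert varieties.
\end{lemma}

\begin{proof}
The closed subgroups containing $B$ are the standard parabolic subgroups, one for
each subdiagram $\sD'$. The Levi decomposition reads $Q=G'R$, with solvable
radical $R\subset B$. As $R$ fixes $o$, we get $Q\cdot o=G'\cdot o$. This orbit
is smooth and $B$--stable. It is closed and irreducible because it is an image of
the projective variety $Q/B$.
\end{proof}

We recall the statement to be proved.

\begin{mt}
Up to translation, a smooth horizontal Schubert variety $X\subset G/P$ is of the
form $X(\sD')\simeq\prod_j X(\sD_j)$, where the $\sD_j$ are the connected
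components of $\sD'$ and each $X(\sD_j)$ is cominuscule.
\end{mt}

\begin{example}\label{eg:P3}
Let $G=\mathrm{Sp}_4\bC$ and $G/P=\bP^3$, so that $T^1$ is the contact
distribution. The plane $X=\bP(o^\perp)$ is a smooth $B$--Schubert variety. Its
stabilizer fixes $o$ and so is not transitive on $X$. Hence $X$ is not a
translate of any $X(\sD')$. Here $T_oX=T^1_o$, so a proof of the theorem must use
horizontality at points other than $o$.
\end{example}

\subsection{Proof of Theorem \ref{T:main}: outline}

We first show that $X$ is an abelian subalgebra in the chart $\phi$
(\S\ref{S:lin}). It follows that $X$ is homogeneous under its stabilizer
(\S\ref{S:stab}). The factors are then read off from the subdiagram
(\S\ref{S:factors}).

\subsection{Linearity in the big cell}\label{S:lin}

\begin{proposition}\label{P:key}
Let $Y\subset G/P$ be an $H$--stable horizontal subvariety having $o$ as a smooth
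point. Then $C=\phi^{-1}(Y)$ is a linear subspace of $\fg^{-1}$, and $[C,C]=0$.
Consequently $A=\exp(C)$ is a subgroup of $G$ that stabilizes $Y$, and $A\cdot o$
is open and dense in $Y$.
\end{proposition}

\begin{proof}
The set $C$ is a subvariety of $\fg^-$, smooth at $0$ and stable under the
dilations \eqref{E:dil}. Since $Y$ is horizontal, \eqref{E:hor} holds whenever
$\xi$ is a smooth point of $C$ and $\eta\in T_\xi C$.

\smallskip
\emph{Step 1: $C\subset\fg^{-1}$.} Let $\xi$ be a smooth point of $C$. The curve
$\delta_t(\xi)$ lies in $C$, so its velocity $\eta=\sum k\,\xi_k$ at $t=1$ lies
in $T_\xi C$. Suppose that $\xi\notin\fg^{-1}$, and let $m$ be the least integer
$\ge2$ with $\xi_m\neq0$. Then $\eta-\xi=\sum(k-1)\,\xi_k\in\fg^{\le-m}$, so
\[
  [\xi,\eta] \ = \ [\xi,\eta-\xi] \ \in \ \fg^{\le-m-1}\,.
\]
Only the first term of \eqref{E:hor} can therefore have a component in
$\fg^{-m}$, and that component is $m\,\xi_m\ne0$. This contradicts \eqref{E:hor}.
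So the smooth points of $C$ lie in $\fg^{-1}$, and they are dense in $C$.

\smallskip
\emph{Step 2: $C$ is linear.} On $\fg^{-1}$ the dilations are scalar
multiplications. Thus $C$ contains the line $\bC\xi$ for every $\xi\in C$, and
hence $C\subset T_0C$. Smoothness at $0$ gives $\dim C=\dim T_0C$. As $C$ is
closed, $C=T_0C$.

\smallskip
\emph{Step 3: $C$ is abelian.} By Step 2, every $\xi\in C$ is a smooth point with
$T_\xi C=C$. So \eqref{E:hor} holds for all $\xi,\eta\in C\subset\fg^{-1}$. Its
component in $\fg^{-2}$ is $-\frac12[\xi,\eta]$, which must vanish.

\smallskip
It follows that $A=\exp(C)$ is a group. The orbit $A\cdot o=Y\cap\phi(\fg^-)$ is
open and dense in $Y$, and $A$ preserves its closure $Y$.
\end{proof}

\subsection{The stabilizer is transitive}\label{S:stab}

Let $X$ be a smooth horizontal Schubert variety. Since $T^1$ is $G$--invariant,
we may translate $X$ and assume that it is $B$--stable; then $o\in X$
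(\S\ref{S:schub}). The stabilizer $Q=\{g\in G \mid gX=X\}$ is a closed subgroup
containing $B$. By Lemma \ref{L:orbit}, $Q\cdot o$ is closed and equals $X(\sD')$
for some $\sD'$. By Proposition \ref{P:key}, there is a subgroup $A\subset Q$
with $A\cdot o$ dense in $X$. Therefore
\[
  X \ = \ \overline{A\cdot o} \ \subset \ Q\cdot o \ \subset \ X\,,
\]
and $X=X(\sD')$.

\subsection{The factors}\label{S:factors}

Let $\sD_1,\dots,\sD_s$ be the connected components of $\sD'$, and let
$G_1,\dots,G_s$ be the corresponding commuting simple factors of $G'$. The group
$\prod G_j$ acts transitively on $X$. The stabilizer of $o$ in this group contains
a Borel subgroup. So it is parabolic, and is the product of its intersections
$G_j\cap P$ with the factors. Hence
$(g_1\cdot o,\dots,g_s\cdot o)\mapsto g_1\cdots g_s\cdot o$ is an isomorphism
\[
  X(\sD_1)\times\cdots\times X(\sD_s) \ \simeq \ X\,.
\]
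If $\sD_j$ has no marked node, then $X(\sD_j)=\{o\}$, and we may delete $\sD_j$
from $\sD'$ without changing $X(\sD')$. (A point is the empty product.)

Let $\theta_j$ be the highest root of a remaining factor $G_j$. Every node of
$\sD_j$ occurs in $\theta_j$ with a positive coefficient, and $\theta_j(\ttE)$ is
the sum of the coefficients of the marked nodes. The image of $\fg^{-\theta_j}$
in $\fg/\fp$ lies in $T_oX\subset\fg^{\ge-1}/\fp$, so $\theta_j(\ttE)\le1$. Thus
\begin{equation}\label{E:adm}
  \text{each $\sD_j$ has exactly one marked node, with coefficient $1$ in
  $\theta_j$.}
\end{equation}
This says that each $X(\sD_j)$ is cominuscule, and Theorem \ref{T:main} is
proved. \qed

\begin{remark}
Conversely, suppose that the components of $\sD'$ satisfy \eqref{E:adm}. Then
$\fg'\subset\fg^{\ge-1}$, so $X(\sD')$ is tangent to $T^1$ at $o$, and by
homogeneity everywhere. Moreover, $\sD'$ is the union of the supports of the
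$H$--weights of $T_oX(\sD')$, since these weights are roots of $\fg'$ and include
every $-\theta_j$. So $\sD'\mapsto X(\sD')$ is a bijection from the subdiagrams
satisfying \eqref{E:adm} onto the smooth horizontal $B$--Schubert varieties.
\end{remark}

\section{The smooth locus}\label{S:locus}

Proposition \ref{P:key} assumes smoothness at one point only, so it applies to
singular Schubert varieties as well. For cominuscule $G/P$, the following result
is due to Brion and Polo \cite{BP}.

\begin{corollary}
The smooth locus of a horizontal Schubert variety $X\subset G/P$ is a single
orbit of the stabilizer $Q$ of $X$ in $G$.
\end{corollary}

\begin{proof}
We may assume that $B\subset Q$. The smooth locus is a union of $Q$--orbits, and
each of them has the form $Qn\cdot o$ with $n$ normalizing $H$
(\S\ref{S:schub}). The variety $Y=n^{-1}X$ is $H$--stable, horizontal and smooth
at $o$. Let $A$ be the group given by Proposition \ref{P:key}. Then
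$nAn^{-1}\subset Q$, so $Qn\cdot o$ contains the dense open subset $nA\cdot o$ of
$X$. Any two such orbits therefore meet, and so coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} M.~Balan,
\emph{Multiplicity on a Richardson variety in a cominuscule $G/P$},
arXiv:1009.2873.

\bibitem{Bor} A.~Borel,
\emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126,
Springer, 1991.

\bibitem{BP} M.~Brion and P.~Polo,
\emph{Generic singularities of certain Schubert varieties},
Math. Z. \textbf{231} (1999), 301--324.

\bibitem{CKT} J.~Carlson, A.~Kasparian and D.~Toledo,
\emph{Variations of Hodge structure of maximal dimension},
Duke Math. J. \textbf{58} (1989), 669--694.

\bibitem{FH} B.~Fu and J.-M.~Hwang,
\emph{Euler-symmetric projective varieties}, arXiv:1707.06764.

\bibitem{GK} W.~Graham and V.~Kreiman,
\emph{Cominuscule points and Schubert varieties},
Ann. Inst. Fourier \textbf{71} (2021), 2519--2548.

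\bibitem{Hel} S.~Helgason,
\emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978.

\bibitem{Hong} J.~Hong,
\emph{Rigidity of smooth Schubert varieties in Hermitian symmetric spaces},
Trans. Amer. Math. Soc. \textbf{359} (2007), 2361--2381.

\bibitem{HK} J.~Hong and M.~Kwon,
\emph{Rigidity of smooth Schubert varieties in a rational homogeneous manifold
associated to a short root}, arXiv:1907.09694.

\bibitem{HM} J.~Hong and N.~Mok,
\emph{Characterization of smooth Schubert varieties in rational homogeneous
manifolds of Picard number $1$},
J. Algebraic Geom. \textbf{22} (2013), 333--362.

\bibitem{KR} M.~Kerr and C.~Robles,
\emph{Classification of smooth horizontal Schubert varieties},
arXiv:1605.09003.

\bibitem{LW} V.~Lakshmibai and J.~Weyman,
\emph{Multiplicities of points on a Schubert variety in a minuscule $G/P$},
Adv. Math. \textbf{84} (1990), 179--208.

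\bibitem{RS} E.~Richmond and W.~Slofstra,
\emph{Billey--Postnikov decompositions and the fibre bundle structure of
Schubert varieties}, arXiv:1408.0084.

\bibitem{Rob} C.~Robles,
\emph{Schubert varieties as variations of Hodge structure},
Selecta Math. (N.S.) \textbf{20} (2014), 719--768.

\end{thebibliography}

\end{document}
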